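# Rare trajectory sampling with an imperfect critic: an efficient algorithm and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rare trajectories of a stochastic system can be generated by learning a modified dynamics, a task which Rose, Mair and Garrahan identified with a regularised form of reinforcement learning. Their algorithms give a variational lower bound on the log partition function, with no guarantee on its accuracy or cost. Here we determine how much work the problem requires when the optimal value function is only approximately representable, lying within $\varepsilon$ of the span of $d$ known features. We give an algorithm that computes the log partition function to any accuracy, and samples the reweighted ensemble with arbitrarily small relative error in the probability of every trajectory. Its cost is polynomial in $d$ and the trajectory length, multiplied by $\exp O(\varepsilon+(\varepsilon^2d\ln d)^{1/3})$. The approximation error therefore neither accumulates in time nor limits the final accuracy. We show that a factor $\exp\Omega(\varepsilon+(\varepsilon^2d)^{1/3})$ is unavoidable. For long times we obtain two-sided estimates of the scaled cumulant generating function, and prove that representing only the stationary value function is not enough to do so efficiently.

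## 1. Introduction

Many questions in non-equilibrium physics concern trajectories that a system almost never produces. Transition path sampling [1] and cloning [2] give access to such trajectories, and to the large deviation statistics they encode [3], but can become very expensive when the rare behaviour is far from typical. In principle the difficulty disappears if one simulates the optimally controlled dynamics, under which the rare trajectories are the typical ones [4, 5].

Rose, Mair and Garrahan [6] showed that finding this dynamics is a regularised reinforcement learning (RL) problem. They proposed actor-critic algorithms for it, in which a parametrised value function, the critic, guides the optimisation. Methods of this kind have since been developed for diffusions and many-body systems [7–10]. As [6] makes clear, its algorithms come without proofs of convergence or accuracy. They bound the cumulant generating function from below, and the bound is tight only if the optimal dynamics can be both represented and found.

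In a large system no practical function approximation is exact. In this paper we ask what can be guaranteed when it is merely close. Our results are as follows.

(i) If the optimal value function is within $\varepsilon$ of a known $d$-dimensional linear space, the finite-time problem of [6] can be solved to any accuracy (Theorem 1). The cost is polynomial whenever $\varepsilon=O(\ln d/\sqrt d)$. This tolerance does not shrink with the trajectory length, and the cost does not involve the number of states or any mixing time.

(ii) For larger $\varepsilon$ the cost grows as $\exp O(\varepsilon+(\varepsilon^2d\ln d)^{1/3})$. The exponent is optimal, over all algorithms, up to the factor $(\ln d)^{1/3}$ (Theorem 2).

(iii) In the long-time limit the variational bound is replaced by a two-sided estimate, provided the features represent the finite-time values.

(iv) If they represent only the stationary values, as in the infinite-horizon formulation of [6], every algorithm needs stretched-exponential time in the worst case (Theorem 3).

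Section 2 sets up the problem and compares our results with existing guarantees. Section 3 develops the algorithm and applies it to excursions of a walker with long-range memory. Section 4 gives the lower bound, section 5 treats long times, and section 6 concludes. All results are analytical.

## 2. Formulation and background

### 2.1 Formalism and aim: reweighted ensembles and their values

Following [6], we consider trajectories $\omega=(x_0,\dots,x_T)$ of an **original dynamics** $P(y|x)$, with fixed $x_0$ and a weight $W(y,x,t)\ge0$ for each transition. We write

$$K_t(x,y)=P(y|x)\,W(y,x,t),\qquad K(\omega)=\prod_{t=1}^TK_t(x_{t-1},x_t).$$

The **reweighted ensemble** is $P_W(\omega)=K(\omega)/Z$, with $Z=\sum_\omega K(\omega)$. This covers conditioned ensembles, where $Z$ is the probability of the condition, and tilted ensembles, where $\ln Z$ is a cumulant generating function.

We call $y$ a **successor** of $(x,t-1)$ if $K_t(x,y)>0$. We assume that every reachable state at a time $t<T$ has at least one and at most $b$ successors. The first requirement is automatic for the strictly positive weights used in [6].

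Define $g(x,T)=1$ and

$$g(x,t-1)=\sum_yK_t(x,y)\,g(y,t),\qquad V(x,t)=\ln g(x,t).\tag{1}$$

Then $Z=g(x_0,0)$, and $P_W$ is generated by the transition probabilities $K_t(x,y)g(y,t)/g(x,t-1)$. The function $V$ is the **optimal value function** of the RL problem. The objective minimised in [6], over sampling distributions $Q$, is the Kullback–Leibler divergence

$$D_{KL}(Q|P_W)=\ln Z-\left\langle\ln\frac{K(\omega)}{Q(\omega)}\right\rangle_Q.\tag{2}$$

The average on the right is the mean return, which supplies the variational lower bound on $\ln Z$.

### 2.2 Function approximation: features and queries

Each state has a **feature vector** $\phi(x,t)\in\mathbb R^d$ with $\|\phi\|_2\le1$. Our assumption is that there are unknown weights $\psi_t\in\mathbb R^d$, with $\|\psi_t\|_\infty\le B$, such that

$$|V(x,t)-\psi_t\cdot\phi(x,t)|\le\varepsilon\quad\text{for all reachable }(x,t)\text{ with }t<T.\tag{3}$$

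The bounds $B\ge1$ and $\varepsilon\ge0$ are known. We assume nothing about the values of suboptimal dynamics, or about closure of the linear space under the Bellman equation (1).

Cost is measured in **queries**. A query at $(x,t-1)$ returns its successors $y$, together with $K_t(x,y)$ and $\phi(y,t)$. This is the information used by one step of a lattice simulation. Our algorithm queries only states that it has already reached. Our lower bounds allow arbitrary states to be queried.

### 2.3 Relationship to earlier guarantees

The closest rigorous results fall into three groups.

The first assumes that an approximate value function is *given*. An estimate of $g$ that is correct up to a constant factor suffices for efficient sampling, by backtracking [11, 12] or with a population [13, 14]. In particular, Golowich et al. [14] combine a population with a final rejection step, as we do below. These results do not say how to obtain the estimate.

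The second assumes an *exact* representation. Foster, Mhammedi and Rohatgi [15] give a polynomial algorithm, using resets to visited states, when the optimal policy is exactly log-linear. Their setting is broader than ours in other respects, allowing stochastic environments, noisy rewards and access to $P$ through samples alone.

The third allows approximation error at the price of a *residual error*. Hong et al. [16], who do not use resets, assume that all Bellman backups produced by their algorithm are representable to within $\zeta$. Their bound on the loss per episode contains a term of order $T^3\zeta^2$, which does not decrease with training.

To our knowledge, Theorem 1 is the first polynomial guarantee of arbitrary accuracy under (3) alone, and Theorems 1 and 2 are the first to identify the dependence on $\varepsilon$ and $d$.

Several ingredients are borrowed. Learning a guide for a population is established practice [17–19]. Our recursion follows Du, Lee, Mahajan and Wang [20], who treat unregularised deterministic RL. They need a gap of order $\varepsilon\sqrt d$ between the best and second-best actions in order to recover exact values. We need no gap, because a population turns rough values into accurate ones, much as rough weights are refined in [21]. Other sources are credited where they are used.

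## 3. Efficient sampling of rare finite-time trajectories

The aim of this section is to establish the following result.

**Theorem 1.** *Assume (3), and let $0<\eta\le1$ and $0<\delta\le1/2$. For an absolute constant $C$, put*

$$\Gamma=\varepsilon+\left(\varepsilon^2d\ln(ed)\right)^{1/3},\qquad \mathcal C(\eta)=C\left(T^3d^2+\frac{T^2}{\eta^2}\right)\ln^2\!\left(\frac{3TdB}{\delta}\right)e^{C\Gamma}.\tag{4}$$

*There is an algorithm that makes at most $\mathcal C(\eta)$ queries and, with probability at least $1-\delta$, returns both of the following.*

*(a) A number $\hat Z$ with $|\ln\hat Z-\ln Z|\le\eta$.*

*(b) A sampler that generates independent trajectories, at a mean cost of at most $\mathcal C(1)$ queries each, from a distribution $Q$ satisfying*

$$(1-\delta)P_W(\omega)\le Q(\omega)\le\frac{P_W(\omega)}{1-\delta}\quad\text{for every }\omega.\tag{5}$$

*In particular, $D_{KL}(Q|P_W)\le2\delta$. Apart from elementary arithmetic, each query is accompanied by at most $b$ linear programs, each with $d+1$ constraints and $O(de^{2\Gamma}\ln(3dB))$ non-negative variables.*

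The algorithm has two parts. A population converts a rough critic at later times into an accurate value at one state. A critic converts accurate values at a few states into rough values at all the others it is asked about. We analyse them separately and then let each call the other.

### 3.1 Correcting a rough critic: guided populations

Suppose that a critic supplies an estimate $v$ of $V(y,s)$ on demand. Following it with a single trajectory lets its errors add up over time [12]. We instead use it to select among the continuations of $N$ trajectories, and divide its influence out of their weights.

> **Algorithm 1: guided population from $(x,t)$**
>
> 1. Start with one trajectory, at $(x,t)$, of weight 1.
> 2. For $s=t+1,\dots,T$:
>    - Query the end point $x_i$ of each trajectory $i$. For each successor $y$, obtain a value $v_{iy}$ for $(y,s)$ from the critic. If $s=T$, use $v_{iy}=0$.
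>    - With $w_i$ the current weights, set $m_{iy}=w_iK_s(x_i,y)e^{v_{iy}}$ and $S=\sum_{i,y}m_{iy}$.
>    - Draw $N$ pairs $(i,y)$ independently with probabilities $m_{iy}/S$. Each gives a new trajectory, namely $i$ extended by $y$, of weight $Se^{-v_{iy}}/N$. These replace the old population.
> 3. Return the total weight $\hat Z$ and a uniformly chosen trajectory.

A run makes at most $TN$ queries of its own. Bounds of the following type are known for a fixed critic [14]. We need one for a critic that changes during the run.

**Lemma 1.** *Suppose every value supplied satisfies $|v-V(y,s)|\le\Delta$. The values may otherwise be random and depend on the whole past. For $0<\eta\le1$ and $0<\delta<1$, take*

$$N=N(\eta,\delta):=\left\lceil8e^{4\Delta}\,T\eta^{-2}\ln(4T/\delta)\right\rceil.\tag{6}$$

*Then $|\ln\hat Z-V(x,t)|\le\eta$ with probability at least $1-\delta$. This remains true if, at each step, one of the $N$ draws is replaced by a prescribed pair $(i,y)$.*

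*Proof.* Let $Z_s=\sum_iw_i\,g(x_i,s)$ be evaluated on the population at time $s$, so that $Z_t=g(x,t)$ and $Z_T=\hat Z$. The ratio $Z_s/Z_{s-1}=1+Y_s$ is the average, over the $N$ draws, of

$$X=\frac{S\,e^{-v_{iy}}g(y,s)}{Z_{s-1}}.$$

Condition on the past and on the values supplied at step $s$. By (1), each free draw has $\langle X\rangle=1$. Also by (1), $S/Z_{s-1}$ lies between $e^{-\Delta}$ and $e^{\Delta}$. Hence $0\le X\le\kappa:=e^{2\Delta}$ for every pair.

Let $Y_s'$ be the sum of $(X-1)/N$ over the free draws. Then $|Y_s-Y_s'|\le\kappa/N\le\eta/(8T)$. Hoeffding's lemma gives the conditional bound

$$\langle e^{uY_s'}\rangle\le e^{u^2\kappa^2/(8N)}\qquad\text{for all real }u.$$

Apply the Chernoff bound to each step, and to the sum of all steps. Each of the events

$$|Y_s'|>\frac{\eta}{4\sqrt T},\qquad\qquad\Big|\sum_sY_s'\Big|>\frac\eta4$$

has probability at most $2e^{-N\eta^2/(8\kappa^2T)}\le\delta/(2T)$. There are at most $T+1$ such events, so with probability at least $1-\delta$ none occurs.

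In that case $|Y_s|\le3\eta/(8\sqrt T)$ and $|\sum_sY_s|\le3\eta/8$. Since $|\ln(1+Y)-Y|\le Y^2$ for $|Y|\le1/2$,

$$|\ln\hat Z-V(x,t)|=\Big|\sum_s\ln(1+Y_s)\Big|\le\frac{3\eta}8+\frac{9\eta^2}{64}<\eta.\qquad\square$$

The error $\Delta$ of the critic thus fixes the size of the population, but places no limit on the accuracy of the result.

### 3.2 Knowing when to extrapolate: a critic that requests labels

Our critic either extrapolates from stored data or asks for an accurate value, which we call a **label**. This is the "knows what it knows" protocol of [22].

Fix a threshold $\tau\ge1$ and put $\lambda=1/(\tau B)$. For each time $s$ the critic keeps a list of pairs $(z_j,\hat V_j)$. Initially the list contains the $d$ pairs $(\lambda e_j,0)$, where the $e_j$ are the coordinate vectors.

> **Algorithm 2: critic at $(y,s)$**
>
> 1. Using the list for time $s$, look for coefficients with $\sum_ja_jz_j=\phi(y,s)$ and $\sum_j|a_j|\le\tau$. This is a linear program.
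> 2. If they exist, return $\sum_ja_j\hat V_j$.
> 3. Otherwise request a label $\hat V$ for $(y,s)$, add $(\phi(y,s),\hat V)$ to the list, and return $\hat V$.

Suppose all labels are within $1/\tau$ of the true values. By (3), every stored pair then satisfies $|\hat V_j-\psi_s\cdot z_j|\le\varepsilon+1/\tau$. For the initial pairs this follows from $\lambda B=1/\tau$. Every answer is therefore within

$$\Delta=\tau\left(\varepsilon+\frac1\tau\right)+\varepsilon=(1+\tau)\varepsilon+1\tag{7}$$

of $V(y,s)$.

Lowering $\tau$ improves the answers but increases the number of requests. The next lemma quantifies the trade-off. Its case $k=1$ is the familiar $\sqrt d$ amplification of linear extrapolation [23]. The use of tensor powers to go below $\sqrt d$ comes from Barvinok [24] and Alon [25]; see also the recent one-sided version of Alon's bound in [26]. The determinant argument is that of Khachiyan [27].

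**Lemma 2.** *For an integer $k\ge1$, let $D=\binom{d+k-1}{k}$ and $\tau=(7D)^{1/(2k)}$. Whatever the states presented and the labels received, the number of requests at each time $s$ is at most*

$$M=2kD\ln(3dB).\tag{8}$$

*Proof.* Let $\phi_1,\dots,\phi_n$ be the features of successive requests. Their tensor powers $\Phi_j=\phi_j^{\otimes k}$ lie in the $D$-dimensional space of symmetric tensors and have norm at most 1. On this space define

$$A_0=\left(\frac{\lambda^2}d\right)^kI,\qquad A_j=\frac{D\,A_{j-1}+\Phi_j\Phi_j^{\mathsf T}}{D+1}.$$

Each $A_j$ is a convex combination of positive semidefinite matrices of norm at most 1, so $\det A_j\le1$.

At the $j$th request, $\phi_j$ lies outside $\tau$ times the symmetric convex hull of the stored vectors. Hence there is a separating vector $u$ with $u\cdot\phi_j>\tau$ and $|u\cdot z|\le1$ for all stored $z$. The initial vectors force $\|u\|_2^2\le d/\lambda^2$.

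For $U=u^{\otimes k}$ we thus have $U^{\mathsf T}A_0U\le1$, and $(U\cdot\Phi_i)^2\le1$ for all $i<j$. It follows that $U^{\mathsf T}A_{j-1}U\le1$. By the Cauchy–Schwarz inequality,

$$\Phi_j^{\mathsf T}A_{j-1}^{-1}\Phi_j\ge(U\cdot\Phi_j)^2>\tau^{2k}=7D.$$

Consequently

$$\frac{\det A_j}{\det A_{j-1}}=\left(\frac D{D+1}\right)^D\left(1+\frac{\Phi_j^{\mathsf T}A_{j-1}^{-1}\Phi_j}{D}\right)>\frac8e>e.$$

This gives $n\le-\ln\det A_0=kD\ln(d\tau^2B^2)$. Finally, $D\le d^k$ implies $\tau^2\le7d$, and (8) follows. $\square$

### 3.3 Learning from complete futures: the recursive algorithm

It remains to supply the labels. We could compute them from one step of (1), in the spirit of temporal difference learning. The error bound would then be multiplied by $\tau$ at each step backwards in time, growing as $\tau^T$. Instead we obtain each label from a run to the final time.

Let $M\ge1$ bound the number of requests at each time, and let $\Delta$ be given by (7).

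> **Algorithm 3: recursive population and critic**
>
> 1. Initialise the critic.
> 2. Run Algorithm 1 from $(x_0,0)$ with $N_0=N(\eta,\delta/2)$, and return its output. This is the *main run*.
> 3. Whenever the critic requests a label for $(y,s)$, suspend the current run. Run Algorithm 1 from $(y,s)$ with $N_1=N(1/\tau,\delta/(2TM))$, using the same critic. Take the resulting $\ln\hat Z$ as the label, and resume.

A label run started at time $s$ consults the critic only at later times. The recursion therefore terminates, and the list for time $s$ is unchanged while a request at that time is pending. Because the lists are shared, there are at most $TM$ label runs in total, however deeply they are nested. The number of queries is always at most

$$TN_0+T^2MN_1=O\!\left(e^{4\Delta}\left(\frac{T^2}{\eta^2}+T^3M\tau^2\right)\ln\frac{2TM}\delta\right).\tag{9}$$

**Lemma 3.** *Under (3), Algorithm 3 gives $|\ln\hat Z-\ln Z|\le\eta$ with probability at least $1-\delta$. This remains true if one draw at each step of the main run is prescribed.*

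*Proof.* Consider a fictitious version of the algorithm in which every answer of the critic is projected onto $[V(y,s)-\Delta,V(y,s)+\Delta]$ before use. It too has at most $TM$ label runs, since the bound on requests does not depend on the labels.

In this version Lemma 1 applies to each run, conditionally on everything before its start. Number the label runs in the order in which they start, and take a union bound over them and the main run. With probability at least $1-\delta$, every label is accurate to $1/\tau$ and the main run is accurate to $\eta$.

On this event, (7) shows that the projection never changes an answer. The real algorithm, driven by the same random numbers, then behaves identically. $\square$

We now choose $k$ to balance the number of labels against the size of the populations. Let

$$G=\left(\varepsilon^2d\ln(ed)\right)^{1/3},\qquad k=1+\left\lfloor\frac G{\ln(ed)}\right\rfloor.$$

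Then $D\le d^k\le de^G$ and $k\le e^G$, so that

$$M\le2de^{2G}\ln(3dB).$$

We also have $\varepsilon^2d/k\le G^2$. The bound $D\le[e(1+d/k)]^k$ gives $\tau^2\le7e(1+d/k)$, and hence

$$\Delta\le1+\varepsilon+\sqrt{7e}\,(\varepsilon+G).$$

Inserting these bounds and $\tau^2\le7d$ into (9) gives (4). Each linear program has at most $2(d+M)$ non-negative variables. This proves part (a) of Theorem 1 and the statement on computation.

### 3.4 Removing the remaining bias: pinned runs and rejection

The trajectory returned by Algorithm 3 is not distributed exactly as $P_W$. To find its law we use the conditional population of [28].

Fix $\omega$ with $K(\omega)>0$. In the **pinned run**, one of the $N_0$ slots of the main run is chosen uniformly at each step. That slot is filled by extending the previously pinned trajectory along $\omega$, with its weight given by the usual formula. The other draws, the critic and the label runs follow the same rules as before. We denote averages over this process by $\langle\cdot\rangle_\omega$.

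Consider a complete outcome of the ordinary algorithm in which $\omega$ is returned. It determines the slots occupied by the ancestors of the returned trajectory. It therefore corresponds to exactly one outcome of the pinned run, and conversely. The probabilities of the two outcomes differ only in the factors belonging to those slots.

In the pinned run these factors multiply to $N_0^{-T}$. In the ordinary run, let $w^{(s)}$ be the weight of the ancestor at time $s$. Including the final uniform choice, the factors multiply to

$$\frac1{N_0}\prod_{s=1}^T\frac{w^{(s-1)}K_s(x_{s-1},x_s)}{N_0\,w^{(s)}}=N_0^{-T}\,\frac{K(\omega)}{\hat Z},$$

where we used $w^{(0)}=1$ and $w^{(T)}=\hat Z/N_0$. Thus, for any function $f$,

$$\left\langle\mathbf 1_{\{\omega\text{ is returned}\}}\,f(\hat Z)\right\rangle=K(\omega)\left\langle\frac{f(\hat Z)}{\hat Z}\right\rangle_\omega.\tag{10}$$

Suppose that part (a) has succeeded, and let $Z_+$ be $e^2$ times its estimate. Then $eZ\le Z_+\le e^3Z$. Our sampler runs Algorithm 3 afresh with $\eta=1$, accepts the returned trajectory with probability $\min(1,\hat Z/Z_+)$, and otherwise tries again.

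By (10), one attempt returns and accepts $\omega$ with probability

$$\frac{K(\omega)}{Z_+}\,\alpha(\omega),\qquad\alpha(\omega)=\left\langle\min(1,Z_+/\hat Z)\right\rangle_\omega.$$

Lemma 3 applies to the pinned run and shows that $\hat Z\le eZ\le Z_+$ with probability at least $1-\delta$. Hence $1-\delta\le\alpha(\omega)\le1$ for every $\omega$.

The accepted trajectory has law $Q=P_W\,\alpha/\langle\alpha\rangle_{P_W}$, which gives (5). It follows that $D_{KL}(Q|P_W)\le-\ln(1-\delta)\le2\delta$. The mean number of attempts is at most $2e^3$, which we absorb into $C$. This completes the proof of Theorem 1. $\square$

Neither the cost bound (9) nor the identity (10) uses assumption (3). Taking $f(\hat Z)=\hat Z$ and summing over $\omega$ gives $\langle\hat Z\rangle=Z$. Even with poor features, therefore, Markov's inequality shows that $\ln\hat Z-\ln(1/\delta)$ is a lower bound on $\ln Z$ with probability at least $1-\delta$.

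### 3.5 Finite horizon example: excursions with long-range memory

Random walk excursions were the finite-time test case of [6], where non-Markovian dynamics was proposed as an extension. Consider a walker started at $x_0=0$, whose steps $\xi_t=\pm1$ have probabilities

$$P(\xi_t|\xi_1,\dots,\xi_{t-1})=\sigma\Big(\xi_t\Big[F(x_{t-1})+\sum_{j=1}^{t-1}J_j\,\xi_{t-j}\Big]\Big).$$

Here $\sigma$ is the logistic function and $F$ is an arbitrary force. We assume that $\mathcal J=\sum_jj|J_j|$ is finite, which allows power-law memory.

For even $T$ we select excursions by setting $W=1$ when $0\le x_t\le T-t$, and $W=0$ otherwise. Every allowed history can be completed to an excursion, so the constraint need not be softened. The Markov state is the entire history, and the number of states is exponential in $T$.

Take two histories that are at the same position at time $t$, and continue both with the same steps. At step $t+r$ the arguments of $\sigma$ differ by at most $2\sum_{j\ge r}|J_j|$. Since $|(\ln\sigma)'|\le1$, the log probabilities of the whole continuation differ by at most $2\mathcal J$. The same is then true of the two values.

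Assumption (3) therefore holds with $\varepsilon=\mathcal J$, taking as features the indicators of the position, with $d\le T+1$. For indicator features we can bypass Lemma 2. With $\tau=1$, each position is requested at most once at each time, so $M=T+1$ and $\Delta=2\mathcal J+1$.

By (9), the guarantees of Theorem 1 are obtained with

$$O\!\left(e^{8\mathcal J}\left(T^4+T^2\eta^{-2}\right)\ln(T/\delta)\right)$$

queries. This holds for every force, including those that make excursions exponentially rare. The critic ignores the memory altogether, yet every excursion is generated with its correct probability up to the factor in (5).

## 4. The price of an imperfect critic: a lower bound

We now show that the exponential factor in (4) is intrinsic to the problem. We use the device of [29], hiding a single leaf in a tree whose nodes have almost orthogonal features. Here the depth of the tree is tuned against the height of the value function.

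**Theorem 2.** *Given $d$ and $\varepsilon$, suppose that*

$$T:=\left\lfloor\max\left\{\varepsilon,\,(\varepsilon^2d/3)^{1/3}\right\}\right\rfloor\ge6.$$

*There is a family of problems of length $T$ that satisfy (3), with $b=2$ and $B=T$, and have the following property. Suppose that on every member an algorithm estimates $\ln Z$ to within 1 with probability at least $2/3$. Then on some member it makes at least $2^T/20$ queries on average. The same holds for an algorithm that samples within total variation distance $1/2$ of $P_W$.*

*Proof.* Let $P$ be the uniform descent of a binary tree of depth $T$. The *unmarked* problem has $W=1$, so that $V=0$ and $Z=1$.

In a *marked* problem, the transition into one leaf has weight $1+8\cdot2^T$ instead. Then $Z=9$, and the marked leaf has probability greater than $8/9$ under $P_W$. At a time $t<T$, the ancestor $x_t^*$ of that leaf has

$$V(x_t^*,t)=\ln(1+8\cdot2^t)\le T,$$

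and all other nodes have $V=0$.

If $T\le\varepsilon$, then (3) holds with $\psi_t=0$. Otherwise, draw the features independently and uniformly from $\{\pm d^{-1/2}\}^d$, and put $\mu=\sqrt{3T/d}$. By Hoeffding's inequality, a given pair has $|\phi\cdot\phi'|>\mu$ with probability at most $2e^{-3T/2}$. There are at most $4^T/6$ pairs of nodes at a common depth $t<T$. Since $e^{3/2}>4$, some choice of features has $|\phi\cdot\phi'|\le\mu$ for all of them.

Fix this choice for the whole family. In a marked problem, the weights $\psi_t=V(x_t^*,t)\,\phi(x_t^*,t)$ have error at most $T\mu\le\varepsilon$, so (3) holds.

A marked problem differs from the unmarked one only in the reply to a query at the parent of the marked leaf. Suppose the algorithm makes fewer than $2^T/20$ queries on average on the unmarked problem. For a uniformly chosen mark, it then queries this parent with probability less than $1/10$. Otherwise its behaviour on the two problems is identical.

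Since $\ln9>2$ and $2/3-1/10>1/3$, it cannot estimate $\ln Z$ as required on all the problems. Averaged over the mark, it outputs the marked leaf with probability at most $1/10+2^{-T}<8/9-1/2$. It therefore cannot sample as required either. $\square$

The bound $2^T/20$ is $\exp\Omega(\varepsilon+(\varepsilon^2d)^{1/3})$. To compare the two theorems, let $\varepsilon=d^{-\nu}$, and allow the other parameters to be polynomial in $d$. The worst-case cost is then polynomial for $\nu\ge1/2$, and equals

$$\exp\left(d^{(1-2\nu)/3+o(1)}\right)\qquad\text{for }0\le\nu<1/2.$$

Using only $k=1$ in Lemma 2 would give the larger exponent $d^{(1-2\nu)/2}$. The remaining logarithm in (4) is of the same kind as the one that separates random families of almost orthogonal vectors from the upper bound on their size in [25].

## 5. Long time dynamics and large deviations

We now take $K$ to be independent of time and irreducible on a finite state space. It then has a positive eigenvector,

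$$\sum_yK(x,y)\,l(y)=e^\theta l(x).$$

Here $\theta=\lim_{T\to\infty}T^{-1}\ln Z$ is the **scaled cumulant generating function**. Up to a constant, $\ln l$ is the optimal differential value function of [6]. Let $R$ be a known bound on $\max\ln l-\min\ln l$.

### 5.1 Representing the transient: two-sided estimates

Apply $K^T$ to the inequalities $l/\max l\le1\le l/\min l$. This gives $|\ln Z-T\theta|\le R$. Using Theorem 1 with unit accuracy, we obtain the following.

**Corollary.** *Suppose that (3) holds for $T=\lceil(R+1)/\eta\rceil$. Then at most $\mathcal C(1)$ queries suffice to obtain*

$$\left|T^{-1}\ln\hat Z-\theta\right|\le\eta$$

*with probability at least $1-\delta$.*

The cost is polynomial in $R/\eta$ and $d$, apart from the factor $e^{C\Gamma}$. No spectral gap or mixing time appears, so a small gap near a dynamical phase transition is not in itself an obstacle.

### 5.2 Representing only the stationary values: an obstruction

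The infinite-horizon algorithms of [6] use a critic that does not depend on time. It is natural to hope that representing $\ln l$ alone would give a similar guarantee. This is false, even for parameters at which the corollary has polynomial cost.

**Theorem 3.** *For infinitely many $d$ there is a family of irreducible, time-independent problems with $b=3$, $|\ln W|\le25$ and $R\le\sqrt d$. They share features with $\|\phi\|_2\le1$, and each satisfies*

$$\max_x|\ln l(x)-\psi\cdot\phi(x)|\le d^{-1/2}\quad\text{for some }\|\psi\|_\infty\le2.$$

*Any algorithm that estimates $\theta$ to within $d^{-1/2}$, with probability at least $2/3$ on every member, makes at least $\exp(d^{1/11})$ queries on average on some member.*

The proof is in Appendix A. The idea is that for a Gaussian relaxation process, the inverse stationary density along any one direction is an exact eigenfunction with positive growth rate. Its logarithm is quadratic, and so is linear in pair features. Whether this eigenfunction is the leading one depends on the weights far out along that direction, where an algorithm is unlikely to look.

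Exponential lower bounds are known for unregularised RL with linear values [30], where they hold already at finite horizon. They are also known for leading eigenvalues given a warm-start distribution [31]. Theorem 3 shows something different: for rare trajectories, the same quality of approximation makes the finite-time problem tractable and leaves the stationary problem hard.

## 6. Conclusions and outlook

We have given an algorithm that solves the RL problem of [6] to any accuracy using a critic that can only be roughly correct. The mechanism is that each label is obtained from a complete guided run. The errors of later critics then affect the cost of a label without limiting its accuracy. For linear features this determines the worst-case complexity up to a factor $(\ln d)^{1/3}$ in the exponent. It also shows that time-dependent values can be essential even when the quantity of interest is stationary.

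The results concern a new algorithm, and do not establish convergence of the gradient methods of [6]. Its output is a population-based sampler, rather than a single parametrised Markov dynamics. Several extensions suggest themselves.

- **Average errors.** Assumption (3) is uniform over states. Average errors can be tolerated when the critic is given [12, 14]. It would be useful to know when they suffice for learning it.
- **Non-linear critics.** Sections 3.3 and 3.4 use only a bound $\Delta$ on the error of the answers and a bound $M$ on the number of requests. Any other function approximation with these two properties can be substituted.
- **Continuous states.** We have assumed that successors can be listed. For diffusions they would have to be sampled, and we expect a one-step coverage condition, as in [14, 15], to be needed.

## Appendix A. A hard family for stationary critics

We prove Theorem 3. Let $m$ be a sufficiently large integer, and put

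$$c=\frac1m,\qquad a=\left(1+\frac c3\right)^{-1/2},\qquad n=\lceil30\,m\ln m\rceil,\qquad d=n^2,\qquad L=m^{1/5}.$$

Since $a\le e^{-c/8}$, we have $a^{n-1}\le m^{-3}$. Define $\theta_*$ by $e^{-\theta_*}=(2+e^{-c/2})/3$. Then $\theta_*=c/6+O(c^2)$, which exceeds $2d^{-1/2}$.

**Dynamics and features.** A state consists of a pointer $i\in\mathbb Z_n$ and spins $s\in\{-1,0,1\}^n$. One step replaces $s_i$ by a fresh spin $\zeta$ and advances the pointer by one. The fresh spin has probabilities

$$p(0)=\tfrac23e^{\theta_*},\qquad p(\pm1)=\tfrac16e^{\theta_*-c/2}.$$

This dynamics $P$ is irreducible and has $b=3$.

Give site $j$ the age $r_j=(i-1-j)\bmod n$, and set $z_j=a^{r_j}s_j$. Then

$$\|z\|_2^2\le\frac1{1-a^2}=3m+1\le4m.$$

The features $\phi=z\otimes z/(4m)$ therefore have norm at most 1. The *reference* problem has $W=1$, so that $l=1$, $\theta=0$ and $\psi=0$.

**An approximate eigenfunction.** For $u\in\{\pm1\}^n$, put

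$$q=u\cdot z,\qquad h=e^{cq^2/2}.$$

Then $\ln h=\psi\cdot\phi$ with $\psi=2u\otimes u$. Call a state *visible* if $q^2\le8mL$, and *hidden* otherwise. Hidden states exist, since $s=u$ gives $q=(1-a^n)/(1-a)\ge m$.

After one step, $q$ becomes $a\tilde q+u_i\zeta$. Here $\tilde q=q-u_iz_i$, so that $|\tilde q-q|\le m^{-3}$. Summing over $\zeta$ gives

$$Ph=e^{\theta_*}\,e^{ca^2\tilde q^2/2}\;\frac{2+\cosh(ca\tilde q)}3.$$

Now $\ln[(2+\cosh v)/3]=v^2/6+O(v^6)$, because the quartic term cancels. Using $a^2(1+c/3)=1$, we find on visible states

$$\ln Ph=\theta_*+\frac{c\tilde q^2}2+O\!\left((c\tilde q)^6\right).$$

Hence, for some $\beta=O(L^3/m^3)$,

$$e^{\theta_*-\beta}h\le Ph\le e^{\theta_*+\beta}h\qquad\text{on visible states}.\tag{A.1}$$

On visible states and their successors we also have $0\le\ln h\le5L$.

**An exact eigenfunction.** Let $t_*$ be the first time at which the chain is in a hidden state, and define

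$$l(x)=\left\langle e^{-\theta_*t_*}\,h(x_{t_*})\right\rangle_{P,\,x_0=x}.$$

Then $l=h$ on hidden states, and $Pl=e^{\theta_*}l$ on visible states.

The problem labelled by $u$ gives weight 1 to transitions out of visible states. It gives weight $e^{\theta_*}l(x)/(Pl)(x)$ to transitions out of a hidden state $x$. By construction $Kl=e^{\theta_*}l$ everywhere. Since $l>0$, this problem has $\theta=\theta_*$.

To compare $l$ with $h$, put $\gamma_\pm=\theta_*/(\theta_*\mp\beta)$, so that $\gamma_-<1<\gamma_+$. Jensen's inequality and (A.1) give, on visible states,

$$P(h^{\gamma_-})\le e^{\theta_*}h^{\gamma_-},\qquad P(h^{\gamma_+})\ge e^{\theta_*}h^{\gamma_+}.$$

Thus, up to time $t_*$, the process $e^{-\theta_*t}h^{\gamma_-}(x_t)$ is a bounded supermartingale, and $e^{-\theta_*t}h^{\gamma_+}(x_t)$ is a bounded submartingale. Stop them at $t_*$, where $0\le\ln h\le5L$. For every visible starting state this gives

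$$h^{\gamma_-}\ge e^{-5L(1-\gamma_-)}\,l,\qquad h^{\gamma_+}\le e^{5L(\gamma_+-1)}\,l.$$

Since $\ln h\ge0$, it follows that on all states

$$|\ln l-\ln h|\le\frac{5L\beta}{\theta_*-\beta}=O\!\left(m^{-6/5}\right)\le d^{-1/2}.$$

On all states we have $|q|\le1/(1-a)\le8m$, and one step changes $q$ by at most 3. Hence $0\le\ln h\le32m$, and one step changes $\ln h$ by at most 24. For large $m$ these bounds give $R\le\sqrt d$ and $|\ln W|\le25$.

**Indistinguishability.** A query at a visible state receives the same reply as in the reference problem. For a fixed state and uniformly random $u$, Hoeffding's inequality shows that the state is hidden with probability at most

$$2\exp\left(-\frac{8mL}{2\|z\|_2^2}\right)\le2e^{-L}.$$

Suppose an algorithm makes $\mathcal N$ queries on average on the reference problem. Then for some $u$, its output distributions on the reference problem and on problem $u$ are within total variation distance $2\mathcal Ne^{-L}$.

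The two values of $\theta$ differ by more than $2d^{-1/2}$. Success with probability $2/3$ on both problems therefore requires this distance to be at least $1/3$. Hence $\mathcal N\ge e^{L}/6$, which exceeds $\exp(d^{1/11})$ for large $m$. $\square$

## References

[1] P. G. Bolhuis, D. Chandler, C. Dellago and P. L. Geissler, *Annu. Rev. Phys. Chem.* **53**, 291 (2002).

[2] C. Giardinà, J. Kurchan and L. Peliti, *Phys. Rev. Lett.* **96**, 120603 (2006).

[3] H. Touchette, *Phys. Rep.* **478**, 1 (2009).

[4] E. Todorov, *Proc. Natl. Acad. Sci. USA* **106**, 11478 (2009).

[5] R. Chetrite and H. Touchette, *J. Stat. Mech.* P12001 (2015).

[6] D. C. Rose, J. F. Mair and J. P. Garrahan, A reinforcement learning approach to rare trajectory sampling, *New J. Phys.* **23**, 013013 (2021), arXiv:2005.12890.

[7] A. Das, D. C. Rose, J. P. Garrahan and D. T. Limmer, *J. Chem. Phys.* **155**, 134105 (2021).

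[8] J. Yan, H. Touchette and G. M. Rotskoff, *Phys. Rev. E* **105**, 024115 (2022).

[9] E. Gillman, D. C. Rose and J. P. Garrahan, *Phys. Rev. Lett.* **132**, 197301 (2024).

[10] D. W. H. Cloete and H. Touchette, Stochastic optimisation method for estimating large deviations, arXiv:2609.24473.

[11] A. Sinclair and M. Jerrum, *Inf. Comput.* **82**, 93 (1989).

[12] D. Rohatgi, A. Shetty, D. Saless, Y. Li, A. Moitra, A. Risteski and D. J. Foster, Taming imperfect process verifiers: a sampling perspective on backtracking, arXiv:2510.03149.

[13] Y. Zhu and Y. Lu, On the power of (approximate) reward models for inference-time scaling, arXiv:2602.01381.

[14] N. Golowich, F. Chen, D. Rohatgi, R. Singhal, C. Domingo-Enrich, D. J. Foster and A. Krishnamurthy, Reject, resample, repeat: understanding parallel reasoning in language model inference, arXiv:2603.07887.

[15] D. J. Foster, Z. Mhammedi and D. Rohatgi, Is a good foundation necessary for efficient reinforcement learning? The computational role of the base model in exploration, arXiv:2503.07453.

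[16] H. Hong, Z. Wang, Q. Gu and H. Wang, Online KL-regularized reinforcement learning with function approximation under misspecification, arXiv:2606.06053.

[17] T. Nemoto, F. Bouchet, R. L. Jack and V. Lecomte, *Phys. Rev. E* **93**, 062123 (2016).

[18] P. Guarniero, A. M. Johansen and A. Lee, *J. Am. Stat. Assoc.* **112**, 1636 (2017).

[19] J. Heng, A. N. Bishop, G. Deligiannidis and A. Doucet, *Ann. Stat.* **48**, 2904 (2020).

[20] S. S. Du, J. D. Lee, G. Mahajan and R. Wang, Agnostic Q-learning with function approximation in deterministic systems, arXiv:2002.07125.

[21] M. Jerrum, A. Sinclair and E. Vigoda, *J. ACM* **51**, 671 (2004).

[22] L. Li, M. L. Littman, T. J. Walsh and A. L. Strehl, *Mach. Learn.* **82**, 399 (2011).

[23] T. Lattimore, Cs. Szepesvári and G. Weisz, Learning with good feature representations in bandits and in RL with a generative model, arXiv:1911.07676.

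[24] A. Barvinok, Thrifty approximations of convex bodies by polytopes, *Int. Math. Res. Not.* **2014**, 4341 (2014).

[25] N. Alon, Perturbed identity matrices have high rank: proof and applications, *Combin. Probab. Comput.* **18**, 3 (2009).

[26] Perturbed triangular matrices have high rank: proof and applications, arXiv:2612.14876.

[27] L. G. Khachiyan, *Math. Oper. Res.* **21**, 307 (1996).

[28] C. Andrieu, A. Doucet and R. Holenstein, *J. R. Stat. Soc. B* **72**, 269 (2010).

[29] S. S. Du, S. M. Kakade, R. Wang and L. F. Yang, Is a good representation sufficient for sample efficient reinforcement learning?, arXiv:1910.03016.

[30] G. Weisz, Cs. Szepesvári and A. György, TensorPlan and the few actions lower bound for planning in MDPs under linear realizability of optimal value functions, in *Algorithmic Learning Theory* (2022).

[31] Y. Hamoudi, Y. Le Borgne and S. Teganahally Sridhara, Dequantization barriers for guided stoquastic Hamiltonians, arXiv:2602.23183.
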